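\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\allowdisplaybreaks

\title{An accelerated primal-dual method with adaptivity\\ to local smoothness and to the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the saddle-point problem $\min_x\max_y f(x)+h(x)+\langle Ax,y\rangle-g^*(y)$, where all functions are convex, $\nabla f$ is only locally Lipschitz, and $h,g$ may be non-smooth. We give an explicit primal-dual method that computes one gradient per iteration. It uses no linesearch and no function values, and it is given neither a smoothness constant, nor $\norm{A}$, nor a diameter, nor a target accuracy. Its output sequence converges to a saddle point, and the gap along this sequence is $\bigO(L/k^2+\norm{A}/k)$ up to a geometrically decaying start-up term, where $L$ is a local smoothness constant. This order is optimal. Earlier linesearch-free methods for this problem either have the rate $\bigO((L+\norm{A})/k)$, or need global smoothness and an accuracy fixed in advance. The result also holds for nonlinear convex-concave couplings. If $h=0$, $f$ is locally strongly convex and $A$ has full row rank, a restarted version converges at an accelerated linear rate.
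\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the composite problem $\min_{x} f(x)+h(x)+g(Ax)$ and its saddle-point form
\begin{equation}\label{eq:bilinear}
\min_{x\in\X}\max_{y\in\Y}\; f(x)+h(x)+\ip{Ax}{y}-g^*(y).
\end{equation}
Here $A$ is linear, $f$ is convex and differentiable, and $h,g$ are convex with tractable proximal operators. The standard solver is the Condat--V\~u algorithm \citep{condat,vu}, whose stepsizes are computed from $\norm{A}$ and a global Lipschitz constant of $\nabla f$.

Vladarean, Malitsky and Cevher \citep{vmc} showed that for $h=0$ the second constant can be dispensed with, even without linesearch. Their algorithm, APDA, takes as input $\norm{A}$ and the ratio $\beta$ of the dual to the primal stepsize. Their main theorem says that the iterates are bounded, that they converge to a saddle point, and that the ergodic gap is
\begin{equation}\label{eq:old}
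\bigO\Big(\frac{L+\sqrt\beta\norm{A}}{k}\Big),
\end{equation}
where $L$ is the smoothness constant of $f$ on the region visited by the method.

The rate \eqref{eq:old} is furthest from optimal when $L\gg\norm{A}$, which is also when adapting to $f$ matters most. An example is Poisson regression with ordered coefficients,
\[
\min_x\;\sum_{i=1}^m\big(\exp\ip{q_i}{x}-b_i\ip{q_i}{x}\big)\quad\text{subject to}\quad Ax\ge0,
\]
where $A$ takes consecutive differences. We have $\norm{A}\le2$, while the curvature of the loss grows with $m$. Accelerated primal-dual methods replace $L/k$ by $L/k^2$, but they rely on a known smoothness constant or on linesearch, or else on global smoothness and a regularization tuned to the final accuracy. In the example no global constant exists, and the dual domain is unbounded. This raises the following question.
\begin{quote}
\emph{Can a linesearch-free method keep the guarantees of APDA under local smoothness and also attain the optimal order of convergence?}
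\end{quote}

We show that it can. Under the assumptions of \citep{vmc}, and with the same oracle calls per iteration, Theorem~\ref{thm:main} gives boundedness, convergence to a saddle point, and the rate
\[
\bigO\Big(\frac{L}{k^2}+\frac{\sqrt\beta\norm{A}}{k}\Big),
\]
up to a start-up term that decays geometrically. Moreover, $\norm{A}$ is no longer an input, the term $h$ is allowed, and the coupling may be nonlinear. Theorem~\ref{thm:linear} gives a corresponding improvement of the linear rate in \citep{vmc}.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:alg} contains the algorithm and the results, and Section~\ref{sec:lim} discusses limitations. Complete proofs are in the appendix.

\section{Related Work}\label{sec:related}

\paragraph{Adaptive gradient methods and their acceleration.}
APDA builds on the stepsize rule of Malitsky and Mishchenko \citep{mm}. For minimization, linesearch-free acceleration was obtained by Li and Lan \citep{lilan}, Suh and Ma \citep{suhma}, and Borodich and Kovalev \citep{bk}. These three methods measure curvature by Bregman divergences, and so they evaluate $f$. From \citep{bk}, which treats smooth unconstrained problems, we take the idea of querying the gradient as if the next stepsize were the largest allowed and correcting the average afterwards. Our bound on the stepsize in terms of the sum of past stepsizes is also modelled on theirs. AdaGrad-type schemes such as \citep{kavis,bachlevy} avoid linesearch too, but they use the diameter of a bounded domain.

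\paragraph{Adaptive methods for variational inequalities.}
Malitsky's golden ratio algorithm \citep{graal} handles locally Lipschitz monotone operators; see \citep{abm,stv,otl} for later developments. Applied to \eqref{eq:bilinear} it does not need $\norm{A}$, but it does not accelerate $f$. Our proximal step is a golden ratio step. The estimate we use for it (Step~1 of Appendix~\ref{app:energy}) is of the type found in \citep{stv,soe}, and our averaging weight $1/2$ and growth factor $5/4$ also appear in \citep{soe}.

\paragraph{Adaptive primal-dual methods.}
Latafat et al.\ \citep{latafat} handle three terms under local smoothness, and remove $\norm{A}$ by backtracking. Recent linesearch-free schemes include an adaptive linearized ADMM \citep{alia} and golden ratio primal-dual methods \citep{soe,sv}. For merely convex problems, the rates we know of in this line of work are $\bigO(1/k)$, with no acceleration in $L$. The $\bigO(1/k^2)$ rates of \citep{sv} require strong convexity.

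\paragraph{Accelerated primal-dual methods.}
With known global constants, the rate $\bigO(L/k^2+\norm{A}/k)$ is attained by the method of Chen, Lan and Ouyang \citep{clo}; see also \citep{driggs,csr}. Ouyang and Xu \citep{ox} proved a matching lower bound. The result closest to ours is that of Lan and Li \citep{lanli}, who reach the optimal complexity without linesearch while adapting to both $L$ and $\norm{A}$. They assume global smoothness. They also add a fixed quadratic regularizer to the dual, whose weight is computed from the target accuracy and a size estimate such as the dual diameter. A run of their method therefore solves a perturbed problem. Theorem~\ref{thm:main} needs none of these ingredients: a single run attains the optimal order at every accuracy and converges to an exact saddle point. We know of no earlier linesearch-free method with these properties.

\section{Preliminaries}\label{sec:prelim}

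Let $\X,\Y$ be Euclidean spaces. Bilinearity plays no role in the main theorem, so we consider
\begin{equation}\label{eq:prob}
\min_{x\in\X}\max_{y\in\Y}\;\Lag(x,y):=f(x)+h(x)+\Phi(x,y)-g^*(y),
\end{equation}
and put $\D:=\dom h\times\dom g^*$. A function is \emph{locally smooth} on an open set if it is differentiable there and its gradient is Lipschitz on each compact subset. The next two assumptions are always in force. For $h=0$ and $\Phi(x,y)=\ip{Ax}{y}$ they are those of \citep{vmc}.

\begin{assumption}\label{ass:reg}
The functions $h$ and $g$ are proper, convex and lower semicontinuous (l.s.c.). There are open convex sets $U,V$ with $\overline{\D}\subset U\times V$ such that $f$ is convex and locally smooth on $U$, and $\Phi$ is locally smooth on $U\times V$ and convex-concave on $\D$.
\end{assumption}

\begin{assumption}\label{ass:saddle}
Problem \eqref{eq:prob} has a saddle point.
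\end{assumption}

The third assumption is used only for the linear rate.

\begin{assumption}\label{ass:strong}
We have $h=0$ and $\Phi(x,y)=\ip{Ax}{y}$, where $A$ has full row rank and smallest singular value $\sigma>0$. The function $f$ is strongly convex on every ball.
\end{assumption}

Fix $\beta>0$. For pairs $w=(x,y)$ and $w'=(x',y')$ we always use the inner product $\ip{w}{w'}:=\ip{x}{x'}+\frac1\beta\ip{y}{y'}$ and its norm. Define
\[
H(w):=h(x)+g^*(y),\qquad K(w):=\big(\nabla_x\Phi(w),\,-\beta\nabla_y\Phi(w)\big).
\]
In this norm $\prox_{\tau H}(w)=(\prox_{\tau h}(x),\prox_{\beta\tau g^*}(y))$, so $\beta$ is the stepsize ratio. In the bilinear case $K$ is $\sqrt\beta\norm{A}$-Lipschitz. For $w,w'\in\D$ let
\begin{align*}
\Psi_w(w')&:=H(w')-H(w)+\Phi(x',y)-\Phi(x,y'),\\
\G_w(w')&:=\Lag(x',y)-\Lag(x,y')=f(x')-f(x)+\Psi_w(w').
\end{align*}
Both are convex in $w'$, and $\G_w(w')=-\G_{w'}(w)$. A point $w^*\in\D$ is a saddle point exactly when $\G_{w^*}\ge0$ on $\D$. The gap restricted to a bounded set $B\subset\D$ is $\G_B:=\sup_{w\in B}\G_w$. Since $\Phi$ is convex-concave,
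\begin{equation}\label{eq:cc}
\Psi_w(w')\le H(w')-H(w)+\ip{K(w')}{w'-w}.
\end{equation}

We write $D_f(x,x'):=f(x)-f(x')-\ip{\nabla f(x')}{x-x'}\ge0$. We need a local form of the Baillon--Haddad theorem (see \citep{pav}): if $\nabla f$ is $L$-Lipschitz on an open set containing the segment $[x,x']$, then
\begin{equation}\label{eq:bh}
\norm{\nabla f(x)-\nabla f(x')}^2\le L\ip{\nabla f(x)-\nabla f(x')}{x-x'}.
\end{equation}
Indeed, for $f\in C^2$ the gradient difference is $Q(x-x')$, where $Q$ is the mean Hessian on the segment and $0\preceq Q\preceq LI$. The general case follows by mollification.

\section{Algorithm and convergence}\label{sec:alg}

Algorithm~\ref{alg} maintains proximal points $w_k=(z_k,y_k)$, proximal centers $v_k$, gradient points $x_k$, and the output $W_k=(X_k,Y_k)$. With $\Delta_k:=\nabla f(x_k)-\nabla f(x_{k-1})$, its two local estimates are
\begin{equation}\label{eq:est}
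L_k:=\frac{\norm{\Delta_k}^2}{\ip{\Delta_k}{x_k-x_{k-1}}},\qquad
N_k:=\frac{\norm{K(w_k)-K(w_{k-1})}}{\norm{w_k-w_{k-1}}}.
\end{equation}
We use the conventions $0/0=0$ and $t/0=\infty$ for $t>0$. By \eqref{eq:bh}, $L_k$ is finite, so all stepsizes are positive. Throughout, $\rho:=5/4$.

\begin{algorithm}[ht]
\caption{Fast Adaptive Primal-Dual Algorithm (FAPDA)}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $w_0=(z_0,y_0)\in\D$, $\tau_0>0$, $\beta>0$
\STATE $v_0=W_0=w_0$, \ $x_0=z_0$, \ $S_0=0$, \ $F_0=K(w_0)+(\nabla f(x_0),0)$
\FOR{$k=1,2,\dots$}
\STATE $w_k=(z_k,y_k)=\prox_{\tau_{k-1}H}(v_{k-1}-\tau_{k-1}F_{k-1})$, \quad $v_k=\frac12(v_{k-1}+w_k)$
\STATE $a_k=\rho\tau_{k-1}$, \quad $x_k=\dfrac{S_{k-1}X_{k-1}+a_kz_k}{S_{k-1}+a_k}$
\STATE If $k=1$: \ $t_1=1$, \ $c_1=0$
\STATE If $k\ge2$: \ $m_k=\max\{a_k,d_{k-1}\}$, \ $t_k=\dfrac{S_{k-1}}{m_k}$, \ $c_k=\dfrac25\cdot\dfrac{a_k-d_{k-1}}{m_k}$
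\STATE $\tau_k=\min\Big\{a_k,\ \dfrac{t_k}{30L_k},\ \dfrac{1}{8N_k}\Big\}$, with $L_k,N_k$ from \eqref{eq:est}
\STATE $d_k=0$ if $k=1$, and $d_k=a_k-\tau_k$ otherwise
\STATE $F_k=K(w_k)+(\nabla f(x_k)+c_k\Delta_k,\,0)$
\STATE $S_k=S_{k-1}+\tau_k$, \quad $W_k=(X_k,Y_k)=(S_{k-1}W_{k-1}+\tau_kw_k)/S_k$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{High level ideas}

The point $w_k$ enters the output with weight $\tau_k$, and the golden ratio step lets us choose this weight after $L_k$ and $N_k$ have been observed. Acceleration, however, calls for the gradient at the new average $X_k$, which itself depends on $\tau_k$. As in \citep{bk}, we therefore evaluate it at the average $x_k$ formed with the largest admissible weight $a_k$. For $k\ge2$, the number $d_k$ is the part of this weight that goes unused.

The main new ingredient is the term $c_k\Delta_k$. The changes $\Delta_k$ of the gradient produce errors that the analysis must absorb. In \citep{lilan,suhma,bk} they are absorbed by one-sided Bregman divergences, which cannot be computed from gradients. Our correction makes the computable quantity $\ip{\Delta_k}{x_k-x_{k-1}}$ appear instead, multiplied by the large factor $t_k$. Gradient differences are familiar from gradient extrapolation and Hessian damping \citep{lanzhou,acfr}. What matters here is the coefficient $c_k$. It is tied to the unused weight, and it becomes negative after a sharp decrease of the stepsize.

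The coupling is evaluated at $w_k$ rather than at an average, and has its own term in the stepsize rule. This is why no dual regularization is needed. Informally, $t_k$ is of order $k$, so $\tau_k$ is of order $\min\{k/L_k,1/N_k\}$. Lemma~\ref{lem:steps} is the rigorous version of this statement.

\begin{remark}
An iteration evaluates $\nabla f$, $K$ and $\prox_{\tau H}$ once each, and no step is rejected. For problem \eqref{eq:bilinear}, evaluating $K$ takes one product with $A$ and one with $A^T$. The gradient of $f$ is only evaluated in $\dom h$.
\end{remark}

\subsection{Analysis -- the base case}

We first prove an energy inequality that involves no Lipschitz constant. It gives boundedness, and hence finite bounds on $L_k$ and $N_k$. A second lemma turns such bounds into growth of $S_k$.

Fix $w=(x,y)\in\D$. For $k\ge1$ let
\[
p_k:=w_k-v_{k-1},\qquad \delta_k:=\norm{w_k-w_{k-1}},\qquad \gamma_k:=\tau_k\norm{\Delta_k},\qquad D_k:=D_f(x,x_k),
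\]
and set $\gamma_0=D_0:=0$. For $k\ge0$ define
\begin{align*}
T_k(w)&:=S_k\big(f(X_k)-f(x)\big)+\sum_{i=1}^k\tau_i\Psi_w(w_i),\\
E_k(w)&:=T_k(w)+\norm{v_{k+1}-w}^2+\tfrac12\tau_kD_k+\tfrac18\norm{p_{k+1}}^2+\tfrac1{12}\delta_{k+1}^2+3\gamma_k^2,\\
M(w)&:=\tfrac12\norm{w_0-w}^2+\tfrac12\norm{w_1-w}^2.
\end{align*}

\begin{lemma}\label{lem:energy}
For every $w\in\D$ and $k\ge1$,
\[
E_k(w)+\tfrac1{10}\tau_kD_k\le E_{k-1}(w)\le M(w).
\]
In particular, for every $k\ge0$,
\begin{equation}\label{eq:master}
S_k\,\G_w(W_k)+\norm{v_{k+1}-w}^2+\tfrac18\norm{p_{k+1}}^2\le M(w).
\end{equation}
\end{lemma}

\begin{proof}[Proof sketch]
Two consecutive proximal steps yield the negative term $-\frac14\delta_{k+1}^2$ and the error $\tau_k\norm{F_k-F_{k-1}}\delta_{k+1}$. The correction $c_k\Delta_k$ yields a second negative term, $-12\gamma_k^2$. Together they absorb the error. See Appendix~\ref{app:energy}.
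\end{proof}

\begin{lemma}\label{lem:steps}
For all $k\ge1$ and all real $\ell,n>0$,
\[
k\le 1+50\sqrt{\ell S_k}+17\,nS_k+\log_\rho\frac{S_k}{\tau_1}+\sum_{i=2}^k\log_\rho\max\Big\{1,\frac{L_i}{\ell},\frac{N_i}{n}\Big\}.
\]
\end{lemma}

The thresholds $\ell$ and $n$ are arbitrary. An estimate $L_i$ far above the typical level $\ell$ therefore costs only $\log_\rho(L_i/\ell)$ additional iterations. Taking the thresholds to be the worst values gives the rate in our main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:reg} and \ref{ass:saddle} hold, and let $w^*=(x^*,y^*)$ be a saddle point of \eqref{eq:prob}. For any $w_0\in\D$ and $\tau_0,\beta>0$, FAPDA has the following properties.
\begin{enumerate}[label=\arabic*)]
\item \textbf{Boundedness.} For all $k$, each of $\norm{w_k-w^*}^2$, $\norm{W_k-w^*}^2$ and $\norm{x_k-x^*}^2$ is at most $3M(w^*)$. The numbers $L:=\sup_kL_k$ and $N:=\sup_kN_k$ are finite. Moreover, $L$ is at most the Lipschitz constant of $\nabla f$ on any open subset of $U$ containing $\mathrm{Conv}\{x_0,x_1,\dots\}$, and $N\le\sqrt\beta\norm{A}$ for problem \eqref{eq:bilinear}.
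\item \textbf{Convergence to a saddle point.} The outputs $W_k=(X_k,Y_k)$ have a limit, and it is a saddle point of \eqref{eq:prob}.
\item \textbf{Accelerated rate.} For every nonempty bounded $B\subset\D$ and every $k\ge1$, with $M(B):=\sup_{w\in B}M(w)$,
\[
\G_B(W_k)\le\frac{M(B)}{S_k}\le M(B)\,\max\Big\{\frac{10^4L}{k^2}+\frac{68N}{k},\ \frac{0.9^k}{\tau_0}\Big\}.
\]
\end{enumerate}
\end{theorem}

For problem \eqref{eq:bilinear}, writing $M=M(B)$, a gap of $\varepsilon$ is thus reached in
\[
\bigO\Big(\sqrt{\frac{LM}{\varepsilon}}+\frac{\sqrt\beta\norm{A}M}{\varepsilon}+\log\Big(2+\frac{M}{\tau_0\varepsilon}\Big)\Big)
\]
iterations, whereas \eqref{eq:old} gives $\bigO((L+\sqrt\beta\norm{A})M/\varepsilon)$. A very small $\tau_0$ keeps $w_1$ near $w_0$ and costs only the additive logarithm.

If $g$ is Lipschitz, then $B=\{x^*\}\times\dom g^*$ is bounded. The theorem then also bounds the error in the objective $f+h+g\circ A$ at $X_k$, because this error is at most $\G_B(W_k)$.

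Finally, suppose that $\dom h$ and $\dom g^*$ have diameters $D_\X$ and $D_\Y$, and take $\beta=D_\Y^2/D_\X^2$. Then $M(\D)\le2D_\X^2$, and the leading terms of the rate are $\bigO(LD_\X^2/k^2+\norm{A}D_\X D_\Y/k)$. By \citep{ox}, in sufficiently high dimension no deterministic method making $k$ calls to the oracle $(x,y)\mapsto(\nabla f(x),Ax,A^Ty)$ has a better worst-case order, even when $f$ is globally smooth.

\subsection{Analysis under the additional Assumption~\ref{ass:strong}}

Under Assumption~\ref{ass:strong} the saddle point $w^*$ is unique, because $f$ is strictly convex and $A^Ty^*=-\nabla f(x^*)$. We obtain a linear rate by restarting. The restart period is found by a guess-and-check procedure in the spirit of \citep{nesterov}.

Let $\mathrm{Run}(\omega,\Lambda)$ denote FAPDA started at $\omega$, with the fixed parameters $\tau_0,\beta$, and stopped at the first $k$ with $S_k\ge\Lambda$. It returns $W_k$ and the computable residual $r:=\sqrt{M(W_k)}$, where $M$ is formed from the first two points of that run. The restarted method works through levels $j=0,1,\dots$ as follows.
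\begin{enumerate}[label=(\roman*)]
\item Set $\Lambda_j=4^j\tau_0$, $\omega_{j,0}=w_0$ and $r_{j,0}=\infty$.
\item For $i=1,2,\dots$ compute $(\omega_{j,i},r_{j,i})=\mathrm{Run}(\omega_{j,i-1},\Lambda_j)$. If $r_{j,i}\le r_{j,i-1}/2$, accept $\omega_{j,i}$ and continue. Otherwise pass to level $j+1$.
\end{enumerate}
At any time, the output is an accepted point with the largest value of $i+2j$.

The following constants enter only the analysis. Assume $w_0\ne w^*$, and let $R:=\sqrt{M(w^*)}$ for a run started at $w_0$. Let $L'$ be the Lipschitz constant of $\nabla f$ on the ball of radius $6R$ about $x^*$, and put $\chi:=1+\tau_0(L'+\sqrt\beta\norm{A})$. In this subsection, $L$ and $\mu$ are the smoothness and strong convexity constants of $f$ on the ball of radius $11\chi R$ about $x^*$.

\begin{theorem}\label{thm:linear}
Let Assumptions~\ref{ass:reg}, \ref{ass:saddle} and \ref{ass:strong} hold, and put
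\[
\kappa:=\max\Big\{\frac1\mu,\frac{L}{\beta\sigma^2}\Big\},\qquad \bar\kappa:=\max\{\tau_0,\chi^2\kappa\}.
\]
For every $\varepsilon\in(0,R)$, the output of the restarted method is and remains within distance $\varepsilon$ of $w^*$ after
\[
\bigO\Big(\Big(\sqrt{L\bar\kappa}+\sqrt\beta\norm{A}\,\bar\kappa+\log^3\frac{2\bar\kappa}{\tau_0}\Big)\log\frac{2R}{\varepsilon}\Big)
\]
FAPDA iterations in total. The implied constant is absolute.
\end{theorem}

If $\tau_0(L+\sqrt\beta\norm{A})\le1$, then $\bar\kappa\le4\kappa$. To compare with APDA, suppose also that $L$ and $\mu$ are global constants. The linear rate in \citep[Theorem~4.2]{vmc} has a factor $1-\vartheta$ with
\[
\frac1\vartheta\ge\frac{8(4L^2+\beta\norm{A}^2)\sqrt{4\mu^2+\beta\norm{A}^2}}{\beta\sigma^2\mu}\ge32\,\frac{L}{\mu}\,\frac{\norm{A}^2}{\sigma^2}\qquad\text{for every }\beta.
\]
For $\beta=L\mu/\sigma^2$, the polynomial terms in Theorem~\ref{thm:linear} are $\bigO(\sqrt{L/\mu}\,\norm{A}/\sigma)$, the square root of this order. Accelerated linear rates are known for methods that are given the global constants \citep{salim,csr}. The restarted method is given none, and its guarantee holds for every $\beta$, although the best $\beta$ depends on them.

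\section{Limitations of FAPDA}\label{sec:lim}

Our results are theoretical, and we report no experiments. The absolute constants have not been optimized and are much larger than those of \citep{vmc}; the improvement is in the dependence on $L$ and $k$. As in APDA, the ratio $\beta$ is not adapted. Every $\beta$ gives the stated rates, but the optimal balance between primal and dual distances requires a suitable choice. Lastly, we prove convergence of the outputs $W_k$. For the auxiliary points $w_k$ we prove only boundedness.

\appendix
\section{Missing proofs}

\subsection{Proof of Lemma~\ref{lem:energy}}\label{app:energy}

Fix $k\ge1$ and $w=(x,y)\in\D$. The algorithm ensures that $\theta:=\tau_k/\tau_{k-1}\in(0,5/4]$, $d_k\ge0$ and $|c_k|\le2/5$. Put
\[
I_k:=\tau_k\big(\ip{F_k}{w_k-w}+H(w_k)-H(w)\big).
\]

\paragraph{Step 1: the proximal steps.}
We test the optimality condition for $w_{k+1}$ at $w$. We test the one for $w_k$ at $w_{k+1}$ and multiply it by $\theta$. This gives
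\begin{align*}
\tau_k\big(H(w_{k+1})-H(w)\big)&\le\ip{p_{k+1}+\tau_kF_k}{w-w_{k+1}},\\
\tau_k\big(H(w_k)-H(w_{k+1})\big)&\le\ip{\theta p_k+\tau_kF_{k-1}}{w_{k+1}-w_k}.
\end{align*}
Adding these and using the Cauchy--Schwarz inequality,
\[
I_k\le\ip{p_{k+1}}{w-w_{k+1}}+\theta\ip{p_k}{w_{k+1}-w_k}+\tau_k\norm{F_k-F_{k-1}}\delta_{k+1}.
\]
Write $p=p_k$ and $q=p_{k+1}$. Then $v_{k+1}=v_k+q/2$, $w_{k+1}=v_k+q$ and $w_{k+1}-w_k=q-p/2$. The first two relations give
\[
\ip{q}{w-w_{k+1}}=\norm{v_k-w}^2-\norm{v_{k+1}-w}^2-\tfrac34\norm{q}^2.
\]
Next we claim that
\[
-\tfrac34\norm{q}^2+\theta\ip{p}{q-p/2}+\tfrac14\norm{q-p/2}^2\le\tfrac18\big(\norm{p}^2-\norm{q}^2\big).
\]
The right side minus the left side equals $\frac38\norm{q}^2+(\frac14-\theta)\ip{p}{q}+(\frac1{16}+\frac\theta2)\norm{p}^2$. This form is nonnegative if $(\theta-\frac14)^2\le\frac3{32}+\frac{3\theta}4$. The latter inequality holds at $\theta=0$ and $\theta=5/4$, and hence in between by convexity. We conclude that
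\begin{equation}\label{eq:s1}
\begin{split}
I_k\le{}&\norm{v_k-w}^2-\norm{v_{k+1}-w}^2+\tfrac18\big(\norm{p_k}^2-\norm{p_{k+1}}^2\big)\\
&-\tfrac14\delta_{k+1}^2+\tau_k\norm{F_k-F_{k-1}}\delta_{k+1}.
\end{split}
\end{equation}

\paragraph{Step 2: averaging.}
We show that
\begin{equation}\label{eq:s2}
\begin{split}
S_kf(X_k)-S_{k-1}f(X_{k-1})&\le\tau_k\big(f(x_k)+\ip{\nabla f(x_k)}{z_k-x_k}\big)\\
&=\tau_k\big(f(x)-D_k+\ip{\nabla f(x_k)}{z_k-x}\big).
\end{split}
\end{equation}
The equality is the definition of $D_k$. For $k=1$ the inequality holds because $S_0=0$ and $x_1=z_1=X_1$. For $k\ge2$ and $s\ge0$ let
\[
u(s):=\frac{S_{k-1}X_{k-1}+sz_k}{S_{k-1}+s},\qquad \varphi(s):=(S_{k-1}+s)f(u(s)).
\]
The function $\varphi$ is convex, being the perspective of $f$ composed with an affine map. Its derivative is $\varphi'(s)=f(u(s))+\ip{\nabla f(u(s))}{z_k-u(s)}$. Since $\tau_k\le a_k$, we have $\varphi(\tau_k)-\varphi(0)\le\tau_k\varphi'(a_k)$. This is \eqref{eq:s2}, as $u(\tau_k)=X_k$ and $u(a_k)=x_k$.

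Combining \eqref{eq:s2} with \eqref{eq:cc} and the definition of $F_k$ gives
\begin{equation}\label{eq:s2b}
T_k(w)-T_{k-1}(w)\le I_k-\tau_kD_k-\tau_kc_k\ip{\Delta_k}{z_k-x}.
\end{equation}

\paragraph{Step 3: the gradient correction.}
We show that
\begin{equation}\label{eq:s3}
\tfrac25t_k\ip{\Delta_k}{x_k-x_{k-1}}\le c_k\big(\ip{\Delta_k}{z_k-x}+D_{k-1}-D_k\big)+\tfrac25\norm{\Delta_k}\delta_k.
\end{equation}
For $k=1$ this is the Cauchy--Schwarz inequality, since $t_1=1$, $c_1=0$ and $x_1-x_0=z_1-z_0$. Let $k\ge2$. Then
\[
S_{k-1}(x_k-X_{k-1})=a_k(z_k-x_k),\qquad S_{k-1}(x_{k-1}-X_{k-1})=d_{k-1}(z_{k-1}-x_{k-1}).
\]
The first identity is the definition of $x_k$. Both sides of the second vanish for $k=2$. For $k\ge3$ it follows from the definition of $x_{k-1}$, rewritten as $(S_{k-1}+d_{k-1})x_{k-1}=S_{k-1}X_{k-1}+d_{k-1}z_{k-1}$. Subtracting,
\begin{equation}\label{eq:identity}
S_{k-1}(x_k-x_{k-1})=a_k(z_k-x_k)-d_{k-1}(z_{k-1}-x_{k-1}).
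\end{equation}
Expanding the divergences shows that
\[
D_{k-1}-D_k=\ip{\Delta_k}{x-x_k}+D_f(x_k,x_{k-1})=\ip{\Delta_k}{x-x_{k-1}}-D_f(x_{k-1},x_k).
\]
With $Z:=\ip{\Delta_k}{z_k-x}+D_{k-1}-D_k$, these two expressions give, respectively,
\[
\ip{\Delta_k}{z_k-x_k}\le Z,\qquad \ip{\Delta_k}{z_{k-1}-x_{k-1}}\ge Z-\ip{\Delta_k}{z_k-z_{k-1}}\ge Z-\norm{\Delta_k}\delta_k.
\]
Taking the inner product of \eqref{eq:identity} with $\Delta_k$, we obtain
\[
S_{k-1}\ip{\Delta_k}{x_k-x_{k-1}}\le(a_k-d_{k-1})Z+d_{k-1}\norm{\Delta_k}\delta_k.
\]
Multiplying by $2/(5m_k)$ and using $d_{k-1}\le m_k$ proves \eqref{eq:s3}.

By the definition of $L_k$ and the rule $\tau_kL_k\le t_k/30$,
\[
12\gamma_k^2=12\tau_k^2L_k\ip{\Delta_k}{x_k-x_{k-1}}\le\tfrac25\tau_kt_k\ip{\Delta_k}{x_k-x_{k-1}}.
\]
Inserting this and \eqref{eq:s3} into \eqref{eq:s2b} yields
\begin{equation}\label{eq:s3b}
\begin{split}
T_k(w)-T_{k-1}(w)&\le I_k-12\gamma_k^2+\tfrac25\gamma_k\delta_k-\tau_k(1+c_k)D_k+\tau_kc_kD_{k-1}\\
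&\le I_k-12\gamma_k^2+\tfrac25\gamma_k\delta_k-\tfrac35\tau_kD_k+\tfrac12\tau_{k-1}D_{k-1}.
\end{split}
\end{equation}
The last line uses $|c_k|\le2/5$, $\theta\le5/4$ and $D_k,D_{k-1}\ge0$.

\paragraph{Step 4: absorbing the errors.}
With $c_0\Delta_0:=0$,
\[
F_k-F_{k-1}=K(w_k)-K(w_{k-1})+\big((1+c_k)\Delta_k-c_{k-1}\Delta_{k-1},\,0\big).
\]
Since $\tau_kN_k\le1/8$, it follows that $\tau_k\norm{F_k-F_{k-1}}\le\frac18\delta_k+\frac75\gamma_k+\frac12\gamma_{k-1}$. We apply $\delta_k\delta_{k+1}\le\frac12(\delta_k^2+\delta_{k+1}^2)$, and we apply $\gamma\delta\le5\gamma^2+\frac1{20}\delta^2$ to each mixed product. This gives
\begin{align*}
&\tau_k\norm{F_k-F_{k-1}}\delta_{k+1}+\tfrac25\gamma_k\delta_k\\
&\qquad\le\big(\tfrac1{16}+\tfrac1{50}\big)\delta_k^2+\big(\tfrac1{16}+\tfrac7{100}+\tfrac1{40}\big)\delta_{k+1}^2+9\gamma_k^2+\tfrac52\gamma_{k-1}^2\\
&\qquad\le\tfrac1{12}\delta_k^2+\tfrac16\delta_{k+1}^2+9\gamma_k^2+3\gamma_{k-1}^2.
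\end{align*}
Together with \eqref{eq:s1} and \eqref{eq:s3b}, this is $E_k(w)+\frac1{10}\tau_kD_k\le E_{k-1}(w)$.

Since $v_1=\frac12(w_0+w_1)$, we have $\norm{v_1-w}^2=M(w)-\frac14\delta_1^2$. Also $\norm{p_1}=\delta_1$, so $E_0(w)=M(w)-\frac1{24}\delta_1^2\le M(w)$. Finally, convexity of $\Psi_w$ gives $T_k(w)\ge S_k\G_w(W_k)$, and \eqref{eq:master} follows. \qed

\subsection{Proof of Lemma~\ref{lem:steps}}

Since $a_i=\rho\tau_{i-1}$, telescoping gives
\begin{equation}\label{eq:tele}
k-1=\log_\rho\frac{\tau_k}{\tau_1}+\sum_{i=2}^k\log_\rho\frac{a_i}{\tau_i}.
\end{equation}
For $i\ge2$, the stepsize rule gives
\[
\frac{a_i}{\tau_i}=\max\Big\{1,\frac{30L_ia_im_i}{S_{i-1}},8N_ia_i\Big\}
\le\max\Big\{1,\frac{L_i}\ell,\frac{N_i}n\Big\}\cdot\max\Big\{1,\frac{30\ell a_im_i}{S_{i-1}},10n\tau_{i-1}\Big\}.
\]
We have $\ln s\le2\sqrt s/\mathrm e$ and $\ln s\le s/\mathrm e$ for all $s>0$. The natural logarithm of the last factor is therefore at most
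\begin{equation}\label{eq:log}
\frac{2\sqrt{30\ell}}{\mathrm e}\sqrt{\frac{a_im_i}{S_{i-1}}}+\frac{10n}{\mathrm e}\tau_{i-1}.
\end{equation}
Now $\sqrt{a_im_i}\le\frac12(a_i+m_i)\le a_i+\frac12d_{i-1}$. The last expression equals $\frac54\tau_1$ for $i=2$, and $\frac34\tau_{i-1}+\frac58\tau_{i-2}$ for $i\ge3$. Moreover, $S_j$ is increasing, $\tau_1/\sqrt{S_1}=\sqrt{\tau_1}$, and $\tau_j/\sqrt{S_j}\le2(\sqrt{S_j}-\sqrt{S_{j-1}})$ for $j\ge2$. Hence
\[
\sum_{i=2}^k\sqrt{\frac{a_im_i}{S_{i-1}}}\le\frac{\sqrt{\tau_1}}2+\frac{11}8\sum_{j=1}^{k}\frac{\tau_j}{\sqrt{S_j}}\le\frac{\sqrt{\tau_1}}2+\frac{11}8\big(2\sqrt{S_k}-\sqrt{\tau_1}\big)\le\frac{11}4\sqrt{S_k}.
\]
Sum \eqref{eq:log} over $i$, divide by $\ln\rho$, and insert the result in \eqref{eq:tele}. Since $\mathrm e\ln\rho>0.606$, we have $\frac{11\sqrt{30}}{2\mathrm e\ln\rho}<50$ and $\frac{10}{\mathrm e\ln\rho}<17$. The bound $\tau_k\le S_k$ completes the proof. \qed

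\subsection{Proof of Theorem~\ref{thm:main}}

We prove 3) before 2), because the latter uses $S_k\to\infty$.

\paragraph{1) Boundedness.}
Take $w=w^*$ in \eqref{eq:master} and drop the nonnegative gap. Since $w_{k+1}=v_{k+1}+p_{k+1}/2$, the Cauchy--Schwarz inequality gives, for $k\ge0$,
\[
\norm{w_{k+1}-w^*}^2\le3\big(\norm{v_{k+1}-w^*}^2+\tfrac18\norm{p_{k+1}}^2\big)\le3M(w^*).
\]
Also $\norm{w_0-w^*}^2\le2M(w^*)$. The points $W_k$ and $x_k$ are convex combinations of the $w_i$ and of the $z_i$, respectively, so they obey the same bound.

The closed convex hull of $\{w_k\}$ is thus a compact subset of $\overline\D\subset U\times V$. Both $\nabla f$ and $K$ are Lipschitz on a compact neighborhood of it. The statements about $L$ and $N$ now follow from \eqref{eq:bh} and \eqref{eq:est}.

\paragraph{3) Accelerated rate.}
The first inequality follows from \eqref{eq:master}. It remains to show that
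\begin{equation}\label{eq:Sk}
\frac1{S_k}\le\max\Big\{\frac{10^4L}{k^2}+\frac{68N}k,\ \frac{0.9^k}{\tau_0}\Big\}.
\end{equation}
Letting $\ell\downarrow L$ and $n\downarrow N$ in Lemma~\ref{lem:steps} gives
\[
k\le\big(50\sqrt{LS_k}+17NS_k\big)+\big(1+\log_\rho(S_k/\tau_1)\big).
\]
One of the two brackets is at least $k/2$. If it is the first, then
\[
\frac{k}{2S_k}\le50\sqrt{\frac L{S_k}}+17N\le\frac k{4S_k}+\frac{2500L}k+17N,
\]
and so $1/S_k\le10^4L/k^2+68N/k$. If it is the second, then
\[
\frac1{S_k}\le\frac{\rho^{1-k/2}}{\tau_1}=\rho^{-k/2}\max\Big\{\frac1{\tau_0},\ \frac{75}2L_1,\ 10N_1\Big\}.
\]
Here $\rho^{-1/2}<0.9$, $k^2\rho^{-k/2}\le(4/(\mathrm e\ln\rho))^2<44$ and $k\rho^{-k/2}\le2/(\mathrm e\ln\rho)<4$. Thus \eqref{eq:Sk} holds in this case too. In particular, $S_k\to\infty$.

\paragraph{2) Convergence to a saddle point.}
Let $\hat w\in\overline\D$ be a cluster point of $\{W_k\}$. For each $w\in\D$ we have $\G_w(W_k)\le M(w)/S_k\to0$. Since $f$ and $\Phi$ are continuous and $H$ is l.s.c., it follows that $\hat w\in\D$ and $\G_w(\hat w)\le0$. Hence every cluster point is a saddle point.

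To show that there is only one cluster point, we compare the energies of two saddle points. This idea was used for Nesterov's method in \citep{jr,bfn}. In our setting the gap depends on the saddle point, so we first split it. For a saddle point $w^*$ and $w=(x,y)\in\D$, write
\[
\G_{w^*}(w)=D_f(x,x^*)+Q_{w^*}(w),\qquad Q_{w^*}(w):=\Psi_{w^*}(w)+\ip{\nabla f(x^*)}{x-x^*}.
\]
The function $Q_{w^*}$ is convex and vanishes at $w^*$, and $\G_{w^*}\ge0$. So for $s\in(0,1]$,
\[
Q_{w^*}(w)\ge\tfrac1sQ_{w^*}\big(w^*+s(w-w^*)\big)\ge-\tfrac1sD_f\big(x^*+s(x-x^*),x^*\big).
\]
Letting $s\downarrow0$ gives $Q_{w^*}\ge0$. Since $S_kX_k=\sum_{i=1}^k\tau_iz_i$, we also have
\[
T_k(w^*)=S_kD_f(X_k,x^*)+\sum_{i=1}^k\tau_iQ_{w^*}(w_i).
\]
Thus $E_k(w^*)$ is a sum of nonnegative terms. Lemma~\ref{lem:energy} now has three consequences: $E_k(w^*)$ converges, $\tau_kD_f(x^*,x_k)\to0$, and the series $\sum_i\tau_iQ_{w^*}(w_i)$ converges. Therefore
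\begin{equation}\label{eq:limit}
S_kD_f(X_k,x^*)+\norm{v_{k+1}-w^*}^2+\tfrac18\norm{p_{k+1}}^2+\tfrac1{12}\delta_{k+1}^2+3\gamma_k^2
\end{equation}
has a finite limit for every saddle point $w^*$.

Let $w'$ and $w''$ be cluster points of $\{W_k\}$. The numbers $\G_{w'}(w'')$ and $\G_{w''}(w')$ are nonnegative and sum to zero, so both vanish. By the splitting above, $D_f(x'',x')=D_f(x',x'')=0$. Adding these equalities and using \eqref{eq:bh} gives $\nabla f(x')=\nabla f(x'')$. Consequently $D_f(\cdot,x')-D_f(\cdot,x'')=D_f(x'',x')=0$.

Subtract the expressions \eqref{eq:limit} for $w'$ and $w''$. All terms cancel except the squared distances, so $\ip{v_k}{w'-w''}$ converges. Since $w_k=2v_k-v_{k-1}$, the sequence $\ip{w_k}{w'-w''}$ converges as well. So do its weighted averages $\ip{W_k}{w'-w''}$, because $S_k\to\infty$. Passing to the two subsequences gives $\ip{w'}{w'-w''}=\ip{w''}{w'-w''}$, that is, $w'=w''$. The bounded sequence $\{W_k\}$ therefore converges. \qed

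\subsection{Proof of Theorem~\ref{thm:linear}}

\paragraph{Step 1: a single run.}
Let $(W,r)=\mathrm{Run}(\omega,\Lambda)$ stop at iteration $k$, and let $M$ refer to this run. The function $\sqrt M$ is $1$-Lipschitz, and $M(W)\ge\frac12\norm{\omega-W}^2$. With part 1) of Theorem~\ref{thm:main}, this gives
\begin{equation}\label{eq:run}
\norm{W-w^*}\le\sqrt{3M(w^*)},\qquad r\le3\sqrt{M(w^*)},\qquad \norm{W-\omega}\le\sqrt2\,r.
\end{equation}
Taking $w=W$ in \eqref{eq:master} gives $\norm{v_{k+1}-W}\le r$. Convexity of the squared norm gives $\norm{v_1-W}\le r$. For any $w\in\D$,
\begin{align*}
M(w)&=r^2+2\ip{v_1-W}{W-w}+\norm{W-w}^2,\\
\norm{v_{k+1}-w}^2&\ge2\ip{v_{k+1}-W}{W-w}+\norm{W-w}^2.
\end{align*}
Hence \eqref{eq:master} implies
\begin{equation}\label{eq:cert}
S_k\,\G_w(W)\le r^2+4r\norm{W-w}\qquad\text{for all }w\in\D.
\end{equation}

\paragraph{Step 2: all runs stay in one ball.}
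By \eqref{eq:run}, $\norm{\omega_{j,1}-w^*}\le\sqrt3R$ and $r_{j,1}\le3R$. An accepted point therefore has $r_{j,i}\le6R\,2^{-i}$. Summing the last bound in \eqref{eq:run} over the accepted runs of a level gives $\norm{\omega_{j,i}-w^*}\le(\sqrt3+3\sqrt2)R\le6R$. As $\norm{w_0-w^*}\le\sqrt2R$, every run starts at a point $\omega$ with $\norm{\omega-w^*}\le6R$.

The map $w\mapsto\prox_{\tau_0H}\big(w-\tau_0K(w)-\tau_0(\nabla f(x),0)\big)$ produces the first point of a run. It fixes $w^*$ and is $\chi$-Lipschitz on this ball. Thus every run satisfies
\begin{equation}\label{eq:chi}
\sqrt{M(w^*)}\le\chi\norm{\omega-w^*}\le6\chi R.
\end{equation}
By part 1) of Theorem~\ref{thm:main}, its points stay within distance $6\sqrt3\chi R<11\chi R$ of the solution. So \eqref{eq:Sk} holds in every run, with the constant $L$ of Theorem~\ref{thm:linear} and with $N:=\sqrt\beta\norm{A}$.

\paragraph{Step 3: an error bound.}
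For any of these runs, write $W=(X,Y)$ and $\xi:=\norm{W-w^*}$. We claim that
\begin{equation}\label{eq:eb}
\xi\le\Big(\frac{16\kappa}\Lambda+\sqrt{\frac{2\kappa}\Lambda}\Big)r.
\end{equation}
Assume $\xi>0$. Let $b:=\norm{A^T(Y-y^*)}$ and $s:=\min\{1/L,\xi/b\}$. Take $w=(x,y^*)$ with $x:=x^*-sA^T(Y-y^*)$. Then $\norm{x-x^*}\le\xi<11\chi R$ and $\norm{W-w}\le2\xi$. Using $\nabla f(x^*)=-A^Ty^*$ and $\Lag(x^*,y^*)\ge\Lag(x^*,Y)$,
\begin{align*}
\G_w(W)&\ge\big(\Lag(X,y^*)-\Lag(x^*,y^*)\big)+\big(\Lag(x^*,Y)-\Lag(x,Y)\big)\\
&=D_f(X,x^*)+sb^2-D_f(x,x^*)\ \ge\ \tfrac\mu2\norm{X-x^*}^2+\tfrac12sb^2.
\end{align*}
Put $\eta:=\norm{Y-y^*}/\sqrt\beta\le\xi$. Then $b\ge\sqrt\beta\sigma\eta$, and $\kappa^2\ge L/(\mu\beta\sigma^2)\ge1/(\beta\sigma^2)$. It follows that $sb^2=\min\{b^2/L,\xi b\}\ge\eta^2/\kappa$, and therefore $\G_w(W)\ge\xi^2/(2\kappa)$. By \eqref{eq:cert} and $S_k\ge\Lambda$, we get $\Lambda\xi^2/(2\kappa)\le r^2+8r\xi$. Solving this quadratic inequality gives \eqref{eq:eb}.

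\paragraph{Step 4: counting iterations.}
Let $J$ be the least $j\ge0$ with $\Lambda_j\ge256\chi^2\kappa$. Then $\Lambda_J\le1024\bar\kappa$. At level $J$, inequalities \eqref{eq:run}, \eqref{eq:chi} and \eqref{eq:eb} give, for $i\ge1$,
\[
r_{J,i+1}\le3\chi\norm{\omega_{J,i}-w^*}\le3\Big(\frac1{16}+\frac1{\sqrt{128}}\Big)r_{J,i}\le\frac12r_{J,i}.
\]
So the method never goes beyond level $J$. For $j\le J$ we have $\kappa/\Lambda_j\le4^{J-j}/256$. By \eqref{eq:eb}, every accepted point then satisfies
\[
\norm{\omega_{j,i}-w^*}\le4^{J-j}\Big(\frac1{16}+\frac1{\sqrt{128}}\Big)6R\,2^{-i}\le R\,2^{2J-(i+2j)}.
\]
Let $\nu:=\lceil\log_2(R/\varepsilon)\rceil\ge1$. Once a point with $i+2j\ge\nu+2J$ has been accepted, all later outputs are within $\varepsilon$ of $w^*$. Up to that moment, level $j$ performs at most $\nu+2(J-j)$ runs.

A run at level $j$ that stops at iteration $k\ge2$ has $S_{k-1}<\Lambda_j=4^j\tau_0$. By \eqref{eq:Sk}, this forces $k=\bigO(\sqrt{L\Lambda_j}+N\Lambda_j+j+1)$. The total number of iterations is therefore at most an absolute constant times
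\[
\sum_{j=0}^J\big(\nu+2(J-j)\big)\Big(2^{j-J}\big(\sqrt{L\Lambda_J}+N\Lambda_J\big)+j+1\Big)=\bigO\Big(\nu\big(\sqrt{L\Lambda_J}+N\Lambda_J+(J+1)^3\big)\Big).
\]
Since $\Lambda_J\le1024\bar\kappa$ and $J=\log_4(\Lambda_J/\tau_0)$, the theorem follows. \qed

\end{document}
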